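\documentclass[reqno, 12pt]{amsart}
\usepackage[letterpaper,hmargin=1in,vmargin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\newcommand \R {\mathbb{R}}
\newcommand \Oh {\mathcal{O}}
\newcommand \D {\partial}
\newcommand \Li {\mathcal{L}}
\DeclareMathOperator \supp {supp}
\DeclareMathOperator \Tr {Tr}
\DeclareMathOperator \Rot {Rot}

\newtheorem{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\numberwithin{equation}{section}

\title[Nonmonotonic radial Schr\"odinger operators]
{Spectral uniqueness of nonmonotonic radial semiclassical Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a confining radial potential on $\R^n$, $n\ge2$, which is increasing outside some ball is determined by its semiclassical spectrum among all smooth confining potentials. Inside the ball its profile is arbitrary. For a large class of such potentials, including all polynomials in $|x|^2$, it is enough to know the spectrum up to $o(h^2)$. The proofs use periodic orbits at high energy and backscattering at weak coupling.
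\end{abstract}
\maketitle

\section{Introduction}

We ask whether the eigenvalues $E_1(V,h)\le E_2(V,h)\le\cdots$ of $-h^2\Delta+V$ determine a potential in the class
\begin{equation}\label{e:class}
\{V\in C^\infty(\R^n;\R)\colon V(x)\to\infty \textrm{ as } |x|\to\infty\}.
\end{equation}
We say that $V$ and $V_0$ have the same spectrum up to $o(h^2)$ if, for each $\lambda\in\R$, we have $E_j(V,h)-E_j(V_0,h)=o(h^2)$ as $h\to0$, uniformly over those $j$ for which one of the two eigenvalues is below $\lambda$.

Datchev, Hezari and Ventura \cite{dhv} showed that this information determines a radial, monotonic potential. We show that monotonicity is needed only near infinity.

Let $n\ge2$. Let $V_0(x)=R(|x|)$ be in the class \eqref{e:class}, and suppose that $R'(r)>0$ for all sufficiently large $r$. On a bounded set, $R$ may have any number of wells, barriers, plateaus and degenerate critical points.

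\begin{thm}\label{t:approx}
Suppose that for large $r$
\begin{equation}\label{e:regular}
R\le CrR',\qquad R^2|R''|\le Cr(R')^3,
\end{equation}
and that for each $c\ge0$
\begin{equation}\label{e:twist}
\int_1^r\Big(\frac{R(t)}{t^2}-c\Big)dt \quad\textrm{is unbounded as } r\to\infty.
\end{equation}
If $V$ is in the class \eqref{e:class} and has the same spectrum as $V_0$ up to $o(h^2)$, then there is $x_0\in\R^n$ such that $V(x+x_0)=V_0(x)$ for all $x$.
\end{thm}

Both conditions concern only large $r$. They hold if $R(r)$ is eventually equal to $r^a$ with $a\ge1$ and $a\ne2$, to $r^2+r^a$ with $1\le a<2$, to $e^r$, or to a polynomial of degree at least three. When the eigenvalues are known exactly, neither condition is needed.

\begin{thm}\label{t:exact}
If $V$ is in the class \eqref{e:class} and $E_j(V,h)=E_j(V_0,h)$ for all $j$ and all $h$ in some nonempty open interval, then there is $x_0\in\R^n$ such that $V(x+x_0)=V_0(x)$ for all $x$.
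\end{thm}

Together with the case of the harmonic oscillator, which is in \cite{dhv}, Theorem \ref{t:approx} settles the problem for radial polynomials.

\begin{cor}
Every nonconstant polynomial in $|x|^2$ with positive leading coefficient is determined within the class \eqref{e:class}, up to translation, by its spectrum up to $o(h^2)$. In particular this holds for the Mexican hat potential $(|x|^2-1)^2$.
\end{cor}

We do not know whether accuracy $o(h^2)$ suffices under the hypotheses of Theorem \ref{t:exact}. The simplest open case is a nonmonotonic $V_0$ equal to $|x|^2$ outside a ball. Nor do we treat profiles which oscillate all the way to infinity. Note also that the theorem of \cite{dhv} uses only the spectrum below a fixed energy and is stated with no growth assumption on $V$, whereas we use arbitrarily high energies and assume \eqref{e:class}.

Most other uniqueness results in dimension $n\ge2$ restrict the competing potentials. Guillemin and Uribe \cite{gu}, Hezari \cite{h}, and recently Wei \cite{wei} recover analytic potentials with reflection symmetries from the bottom of a well. Guillemin and Wang \cite{gw} and Farrell, Holloway and Savale \cite{fhs} recover radial fields within a radial class. The method of \cite{dhv} is adapted to resonances in \cite{dh}, again for monotonic profiles. In dimension one, Colin de Verdi\`ere \cite{c} reconstructs generic potentials, but there are distinct potentials whose spectra agree up to $\Oh(h^\infty)$ \cite{c,gh,west}. We know of no earlier example of a nonmonotonic radial potential which is determined within a class with no symmetry or analyticity assumption.

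Families of periodic orbits have been used by Zelditch \cite{z} for surfaces of revolution, and by de Hoop, Ilmavirta and Katsnelson \cite{hik} for spherically symmetric manifolds, in both cases within the symmetric class. Closer to Theorem \ref{t:approx} is the work of Hezari and Zelditch \cite{hz} on nearly circular ellipses. There too, local invariants place the competitor near an integrable system, and a trace formula with no cleanness assumption shows that whole families of periodic orbits survive.

Both of our proofs begin with the isoperimetric argument of \cite{dhv}. It applies at the levels where the sublevel sets of $V_0$ are balls, and shows that after a translation $W=V-V_0$ has compact support. We then observe that $W=0$ as soon as its spherical averages vanish. For Theorem \ref{t:approx} we find these averages at high energy, where $W$ acts through its X-ray transform, as in scattering theory (see for example \cite{bp}). Condition \eqref{e:twist} makes the twist of the radial flow dominate the effect of $W$, however large $W$ is. For Theorem \ref{t:exact} we continue analytically in $h$, as in \cite{gh}, and find the averages in a backscattering term as $h\to\infty$.

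\section{Review of semiclassical trace formulas}

Let $V$ be in the class \eqref{e:class}, let $P=-h^2\Delta+V$ and $p=|\xi|^2+V$, and let $\Phi^t$ be the Hamilton flow of $p$. By Agmon estimates, changing $V$ on $\{V>\lambda+1\}$, while keeping it above $\lambda+1$ there, changes the eigenvalues below $\lambda$ by $\Oh(h^\infty)$. So when we work in a bounded range of energies we may take $V$ constant near infinity, and use the calculus of \cite{ds,zw}.

For $f\in C_0^\infty(\R)$, the expansion of Helffer and Robert \cite{hr} (see \cite{gw,dhv} for the coefficients) begins
\begin{equation}\label{e:trace}
(2\pi h)^n\Tr f(P)=\int f(p)\,dxd\xi+\frac{h^2}{12}\int|\nabla V|^2f'''(p)\,dxd\xi+\Oh(h^4).
\end{equation}
A bounded interval contains $\Oh(h^{-n})$ eigenvalues. Near a regular value $E$ of $p$, an interval of length $h$ contains $\Oh(h^{1-n})$ eigenvalues \cite[Chapter 10]{ds}.

We also need the Gutzwiller formula \cite{m,sz}, in the form it has before any assumption is made on the periodic orbits. For a regular value $E$, $\varphi\in C_0^\infty((0,\infty))$ and $q\in C_0^\infty(\R^{2n})$, put
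\begin{equation}\label{e:U}
U(q)=\int\varphi(t)\Tr\big(e^{-it(P-E)/h}q^w(x,hD)\big)dt.
\end{equation}
This is $\Oh(h^\infty)$ unless some $(t_0,z_0)\in\supp\varphi\times\supp q$ satisfies $p(z_0)=E$ and $\Phi^{t_0}(z_0)=z_0$.

Suppose $\varphi$ and $q$ are supported close to such a pair. Take symplectic coordinates $(x',x_n,\xi',\xi_n)$ near $z_0$ with $\xi_n=p-E$, so that $x_n$ is time along the flow and $(x',\xi')$ label the trajectories. After a linear change of $(x',\xi')$ if necessary, $\Phi^t$ has a generating function $S(x',\eta)+(x_n-t)\eta_n$. Here $S(\cdot,\cdot,0)$ generates the Poincar\'e map at energy $E$, and $T=\D_{\eta_n}S$ is the return time. Conjugate by a microlocally unitary Fourier integral operator quantizing the coordinates. The operator in \eqref{e:U} becomes a Fourier integral operator with this generating function. Its principal amplitude is $q|\det S''_{x'\eta'}|^{1/2}$, times a factor $e$ of modulus one which is independent of $q$ (see \cite[Chapters 10--12]{zw} and \cite{m,sz}). Taking the trace and applying stationary phase in $(t,\eta_n)$ gives
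\begin{equation}\label{e:local}
U(q)\sim(2\pi h)^{1-n}\sum_{j\ge0}h^j\int e^{i\Psi(x',\eta')/h}c_j\,dx'd\eta'dx_n,
\end{equation}
where the $c_j$ are smooth, compactly supported and independent of $h$, and
\[
\Psi=S(x',\eta',0)-x'\cdot\eta',\qquad c_0=e\,q\,\varphi(T)|\det S''_{x'\eta'}|^{1/2}.
\]
The critical points of $\Psi$ are the fixed points of the Poincar\'e map, and the critical values are the actions $\oint\xi\cdot dx$ of the corresponding closed orbits.

\section{Proof of Theorem \ref{t:approx}}

\subsection{The exterior region}\label{s:exterior}
This step follows \cite{dhv}, and uses neither \eqref{e:regular} nor \eqref{e:twist}. Choose $r_0\ge0$ so that $R'>0$ on $(r_0,\infty)$ and $R\le R(r_0)$ on $[0,r_0]$. For $s>R(r_0)$ the set $\{V_0<s\}$ is a ball, whose radius we call $r(s)$.

The two integrals in \eqref{e:trace} are the same for $V$ as for $V_0$. After integration in $\xi$, they give the convolutions of $s_+^{n/2-1}$ with $V_*dx$ and with the third derivative of $V_*(|\nabla V|^2dx)$. This convolution and differentiation are both injective on distributions supported in a right half-line. Hence
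\begin{equation}\label{e:push}
V_*dx=(V_0)_*dx,\qquad V_*(|\nabla V|^2dx)=(V_0)_*(|\nabla V_0|^2dx).
\end{equation}

Let $s>R(r_0)$ be a regular value of $V$, and let $\Sigma$ be the area of the sphere of radius $r(s)$. By \eqref{e:push} and the coarea formula, $\{V<s\}$ has the volume of the ball of radius $r(s)$, and
\[
\int_{\{V=s\}}\frac{dS}{|\nabla V|}=\frac{\Sigma}{R'(r(s))},\qquad \int_{\{V=s\}}|\nabla V|dS=\Sigma R'(r(s)).
\]
By Cauchy--Schwarz the area of $\{V=s\}$ is at most $\Sigma$, and by the isoperimetric inequality it is at least $\Sigma$. The cases of equality show that $\{V<s\}$ is a ball of radius $r(s)$, and that $|\nabla V|=R'(r(s))$ on its boundary.

These balls are nested, so their centers satisfy $|x_0(s)-x_0(s')|\le|r(s)-r(s')|$. By Sard's theorem $x_0(s)$ extends to a locally Lipschitz function on $(R(r_0),\infty)$, and $V(x_0(s)+r(s)\omega)=s$ for all unit vectors $\omega$. Differentiating gives $x_0'(s)\cdot\omega=0$ for almost every $s$, so $x_0$ is constant. After a translation, $W=V-V_0$ is therefore supported in $\{|x|\le r_0\}$.

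For large $s$ the sets $\{V<s\}$ and $\{V_0<s\}$ are the same ball, and by \eqref{e:push} the first two moments of $V$ and $V_0$ on it agree. Thus
\begin{equation}\label{e:moments}
\int W\,dx=0,\qquad \int W^2dx=-2\int V_0W\,dx.
\end{equation}
Since $V_0$ is radial, it now suffices to prove that
\begin{equation}\label{e:goal}
\textrm{the spherical average $\overline W$ of $W$ vanishes identically.}
\end{equation}

\subsection{The return map}
Fix $\rho>r_0$, and subtract a constant from both potentials so that $R(4\rho)=0$. This does not affect \eqref{e:regular} or \eqref{e:twist}. For $0\le\sigma\le1$ put $p_\sigma=|\xi|^2+V_0+\sigma W$. We study the flow of $p_\sigma$ at a large energy $E$.

Let
\[
\Li=\{z=(\omega,y)\in S^{n-1}\times\R^n\colon y\perp\omega,\ |y|\le2\rho\}
\]
be the set of oriented lines $y+\R\omega$ meeting $\{|x|\le2\rho\}$. We identify $z$ with the point $(x,\sqrt E\omega)\in\{p_\sigma=E\}$, where $x$ is the point at which the line enters the ball $\{|x|\le4\rho\}$. On this section $|x\wedge\xi|=\sqrt E|y|$ and $\xi\cdot dx=\sqrt E\alpha$, where $\alpha$ is a one-form on $\Li$ independent of $E$.

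For $y\ne0$, let $\Rot_\vartheta$ rotate $z$ by the angle $\vartheta$ in the plane of $y$ and $\omega$, from $y$ towards $\omega$. This is the Hamilton flow of $|y|$ with respect to $d\alpha$. It preserves $\alpha$, we have $\alpha(\D_\vartheta)=|y|$, and $\Rot_\pi z=-z$. The maps $\Rot_{t|y|}$ extend smoothly to $y=0$, since they form the flow of the vector field $\Xi(\omega,y)=(-y,|y|^2\omega)$.

Put $u(s)=1/r(s)$ for $s\ge0$. A trajectory which leaves $\{|x|\le4\rho\}$ along a line $z$ with $|y|=b$ moves in a plane, turns once (see \S\ref{s:deflection}), and reenters along $\Rot_{\pi+\delta(b)}z$. The angle $\delta(b)$ is the polar angle swept outside the ball, minus $2\arcsin(bu(0))$. So $\delta(b)=2bJ(b^2)$, where
\begin{equation}\label{e:J}
J(\lambda)=\int_0^\infty|u'(s)|\Big[\big(1-s/E-\lambda u(s)^2\big)_+^{-1/2}-\big(1-\lambda u(s)^2\big)^{-1/2}\Big]ds.
\end{equation}
Let $\gamma=2J(0)$, and let $\tau(b)$ be the time spent outside the ball. There is a sequence $E\to\infty$ along which, uniformly for $0\le b\le2\rho$,
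\begin{equation}\label{e:deflection}
\gamma\to0,\quad E|\gamma|\to\infty,\quad J'(b^2)=o(\gamma),\quad \tau(b)/\tau(0)\to1,\quad \sqrt E\tau(0)\to\infty.
\end{equation}
We prove this in \S\ref{s:deflection}; it is the only use of \eqref{e:regular} and \eqref{e:twist}. From now on $E$ runs through this sequence, and we may assume that $\gamma$ has constant sign. Errors not involving $h$ refer to $E\to\infty$.

Inside the ball, rescaling $\xi$ by $\sqrt E$ turns $p_\sigma/E$ into $|\xi|^2+E^{-1}(V_0+\sigma W)$. The map from the entering line to the exiting line is therefore smooth in $(z,\sigma,1/E)$, and is the identity at $1/E=0$. It preserves $|y|$ when $|y|\ge3\rho/2$, because then the trajectory misses $\supp W$. It follows that every trajectory with $p_\sigma=E$ and $|x\wedge\xi|\le2\rho\sqrt E$ crosses $\Li$. The first return map $F_\sigma\colon\Li\to\Li$ has return time $\tau(0)(1+o(1))$, and by \eqref{e:deflection}
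\[
-F_\sigma=\mathrm{id}+\gamma\,\Xi+o(\gamma)\ \textrm{ in } C^1,\qquad \D_\sigma F_\sigma=\Oh(1/E).
\]

Fix $b_0\in(0,\rho)$, and choose even integers $k=k(E)$ with $k|\gamma|\to2\pi/b_0$. Then $\varepsilon=k/E\to0$. As $\Xi$ is odd, $F_\sigma^2=\mathrm{id}+2\gamma\Xi+o(\gamma)$ in $C^1$. The discrete Gronwall inequality, applied to the iterates and their differentials, gives
\begin{equation}\label{e:euler}
F_\sigma^j=(-1)^j\Rot_{j\gamma|y|}+\,o(1)\ \textrm{ in } C^1,\qquad \D_\sigma F^j_\sigma=\Oh(\varepsilon),
\end{equation}
uniformly for $0\le j\le k$. By symmetry $F_0=-\Rot_{\delta_0(|y|)}$, where $\delta_0(0)=0$ and $\delta_0'=\gamma(1+o(1))$. So there is a unique $b_*$ with $k|\delta_0(b_*)|=2\pi$, and $b_*\to b_0$. Every point with $|y|=b_*$ is fixed by $F_0^k$.

\subsection{Closed orbits with a given action}
Let $A_\sigma^j(z)$ be the integral of $\xi\cdot dx$ along the trajectory of $p_\sigma$ from $z$ to $F_\sigma^j(z)$. Write $XW(z)$ for the integral of $W$ over the line $z$. The first variation of the action at fixed energy is the endpoint term minus $\int W\,dt$, that is,
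\begin{equation}\label{e:variation}
\D_\sigma A_\sigma^j(z)=\sqrt E\,\alpha\big(\D_\sigma F_\sigma^j(z)\big)-\frac1{2\sqrt E}\sum_{i=0}^{j-1}\Big(XW(F_\sigma^iz)+\Oh(1/E)\Big).
\end{equation}
By symmetry $A_0^1=a(|y|)$, and the identity $dA_0^1=\sqrt E(F_0^*\alpha-\alpha)$ gives
\begin{equation}\label{e:a}
a'(b)=\sqrt E\,b\,\delta_0'(b).
\end{equation}
Also $a(0)=2\int_0^{r(E)}\sqrt{E-R}\,dr$, so $a(0)/\sqrt E\to\infty$. From \eqref{e:a}, and \eqref{e:variation} with $j=1$, we obtain
\begin{equation}\label{e:oneaction}
A_\sigma^1(z)=a(0)+\sqrt E\gamma\big(|y|^2/2+o(1)\big).
\end{equation}

Put $A=ka(b_*)$. For $\sigma\in\{0,1\}$, let $Z_\sigma$ be the set of $z\in\Li$ such that $F_\sigma^j(z)=z$ and $A_\sigma^j(z)=A$ for some $j\ge1$. For such a $j$, \eqref{e:oneaction} gives $|j-k|a(0)\le C(j+k)\sqrt E|\gamma|$. Since $k\gamma$ is bounded and $a(0)/\sqrt E\to\infty$, this forces $j=k$ for large $E$. By \eqref{e:euler}, $|y|$ changes by $o(1)$ during these $k$ returns. Summing \eqref{e:oneaction} then shows that
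\begin{equation}\label{e:Z}
|y|=b_0+o(1)\ \textrm{ on } Z_\sigma,\qquad\textrm{and hence}\qquad Z_0=\{|y|=b_*\}.
\end{equation}

For $y\ne0$ put $\langle W\rangle(z)=\frac1{2\pi}\int_0^{2\pi}XW(\Rot_\vartheta z)d\vartheta$. We claim that
\begin{equation}\label{e:small}
\langle W\rangle=o(1)\ \textrm{ uniformly on } Z_1.
\end{equation}
Let $z\in Z_1$ and $b=|y|$. The path $\sigma\mapsto F_\sigma^k(z)$ has length $\Oh(\varepsilon)$. It runs from $\Rot_\vartheta z$ to $z$, where $\vartheta=k(\delta_0(b)-\delta_0(b_*))=o(1)$. Hence $\vartheta=\Oh(\varepsilon)$ and $b-b_*=\Oh(\varepsilon)$. Closing the path with an arc of the rotation and applying Stokes' theorem, we find that the integral of $\alpha$ along it is $-b\vartheta+\Oh(\varepsilon^2)$. On the other hand, \eqref{e:a} gives
\[
A_0^k(z)-A=\sqrt E\big(b\vartheta+\Oh(\varepsilon^2)\big).
\]
When we integrate \eqref{e:variation} in $\sigma$, with $j=k$, the two terms $b\vartheta$ cancel. By \eqref{e:euler}, the even and the odd terms of the sum in \eqref{e:variation} each form a Riemann sum over a full circle. So
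\[
0=A_1^k(z)-A=\sqrt E\Big(\Oh(\varepsilon^2)-\frac\varepsilon2\big(\langle W\rangle(z)+o(1)\big)\Big),
\]
which proves \eqref{e:small}.

\subsection{Their contribution to the trace}
It remains to show that $Z_1$ nearly fills the hypersurface $Y=\{|y|=b_0\}$. We let $h\to0$ with $E$ fixed, and only afterwards let $E\to\infty$.

Take $\varphi\in C_0^\infty((0,\infty);[0,1])$ equal to $1$ near the time taken by $k$ returns of $F_0$ on $Z_0$. For $\sigma\in\{0,1\}$ let $U_\sigma(q)$ be the trace \eqref{e:U} for $p_\sigma$. To extract the terms with action $A$ we average in $1/h$. Fix $\beta\in C_0^\infty((1,2))$ with integral one, and put
\[
M_\sigma(q)=\lim_{\Lambda\to\infty}\int\beta(v)\Big[(2\pi h)^{n-3/2}e^{-iA/h}U_\sigma(q)\Big]_{h=1/(\Lambda v)}dv.
\]
We show that this limit exists when $q$ is supported in $\Omega=\{|x\wedge\xi|<2\rho\sqrt E\}$, and we compute its size.

By a partition of unity in $t$ and in phase space, $U_\sigma(q)$ is a finite sum of terms \eqref{e:local}, modulo $\Oh(h^\infty)$. For a term based at a closed orbit with action different from $A$, we may assume $\Psi\ne A$ on the support. Integration by parts in $v$ shows that such a term contributes zero. The other terms are based at orbits through $Z_\sigma$, and their Poincar\'e map is $F_\sigma^k$.

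Cover $Y$ by finitely many Darboux charts $(x',\zeta')$ for $(\Li,d\alpha)$, independent of $E$, with $\zeta_1=|y|$. In each of them $\Rot_\vartheta$ is translation in $x_1$. Write $w=(x',\zeta_2,\dots,\zeta_{n-1})$. On $Y$, the measure $dw$ is the Liouville measure $\nu$, which does not depend on the chart and is invariant under $O(n)$ and $\Rot_\vartheta$. We transport $x'$ and $\xi'=\sqrt E\zeta'$ along the flow and use them in \eqref{e:local}.

By \eqref{e:euler}, $F_\sigma^k$ converges in $C^1$ to the shear $x_1\mapsto x_1\pm(2\pi/b_0)(\zeta_1-b_0)$. So the generating function exists in these coordinates, and
\[
\det S''_{x'\eta'}=1+o(1),\qquad |\Psi''_{\eta_1\eta_1}|=\frac{2\pi}{b_0\sqrt E}(1+o(1)).
\]
Moreover, within a chart a point of $Z_\sigma$ is determined by its coordinate $w$. Stationary phase in $\eta_1$ turns \eqref{e:local} into
\[
(2\pi h)^{3/2-n}\int e^{i\Psi_1(w)/h}\,q\,\varphi(T)\,d(w,x_n)\,dw\,dx_n+\Oh(h^{5/2-n}),
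\]
where $|d|=(b_0/2\pi)^{1/2}E^{n/2-3/4}(1+o(1))$, and the critical points of $\Psi_1$ correspond to those of $\Psi$.

By dominated convergence, the average in $1/h$ replaces the exponential by the characteristic function of $\{\Psi_1=A\}$. The differential of a smooth function vanishes almost everywhere on each of its level sets. So, up to a null set, $\{\Psi_1=A\}$ consists of the coordinates of points of $Z_\sigma$. (Compare \cite{pp}, where periodic sets of positive measure are treated.) Thus $M_\sigma(q)=\int q\,dm_\sigma$, for a complex measure $m_\sigma$ carried by the orbits through $Z_\sigma$, and locally
\begin{equation}\label{e:measure}
|m_\sigma|=(b_0/2\pi)^{1/2}E^{n/2-3/4}(1+o(1))\,\varphi(T)\,1_{Z_\sigma}\,dw\,dx_n.
\end{equation}

Each point of these orbits is reached from a unique point of $Z_\sigma$ in less than one return time. Integration in $x_n$ therefore gives a factor $\tau(0)(1+o(1))$. Put $N=(b_0/2\pi)^{1/2}E^{n/2-3/4}\tau(0)$. Let $\theta\colon\{y\ne0\}\to[0,1]$ be continuous, independent of $E$, and equal to $1$ on $Z_1$ for all large $E$. From \eqref{e:Z}, \eqref{e:measure} and a partition of unity subordinate to the charts, we get
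\begin{equation}\label{e:bounds}
|m_1|(\Omega)\le N\Big(\int_Y\theta\,d\nu+o(1)\Big),\qquad |m_0|(\Omega)=N\big(\nu(Y)+o(1)\big).
\end{equation}

There is no cancellation in $m_0$. Indeed, $M_0$ is invariant under $O(n)$. It is also invariant under the flow of $p_0$, by cyclicity of the trace and Egorov's theorem, whose lower order terms carry a factor $h$ and do not contribute. These symmetries together act transitively on the union of the orbits through $Z_0$, also when $n=2$. Hence $m_0$ is a constant multiple of a positive measure, and
\begin{equation}\label{e:nocancel}
|m_0(\Omega)|=|m_0|(\Omega).
\end{equation}

\subsection{Comparison of the spectra}
Choose $q\in C_0^\infty(\Omega)$ and
\[
\tilde q\in C_0^\infty\big(\{|x\wedge\xi|>\tfrac32\rho\sqrt E,\ |p_0-E|<1\}\big)
\]
with $q+\tilde q=1$ near $\{p_0=E\}\cup\{p_1=E\}$. Then $q=1$ on the supports of $m_0$ and $m_1$. Trajectories starting in $\supp\tilde q$ never meet $\supp W$, so by Duhamel's formula and Egorov's theorem $U_1(\tilde q)=U_0(\tilde q)+\Oh(h^\infty)$.

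If $\chi\in C_0^\infty(\R)$ equals $1$ near $E$ and has small support, then
\[
U_\sigma(q)+U_\sigma(\tilde q)=\sum_j\chi(E_j)\hat\varphi\big((E_j-E)/h\big)+\Oh(h^\infty),\qquad E_j=E_j(V_0+\sigma W,h).
\]
The derivative of the summand with respect to $E_j$ is $\Oh(h^{-1}(1+|E_j-E|/h)^{-2})$, and each interval of length $h$ near $E$ contains $\Oh(h^{1-n})$ eigenvalues. Since the spectra agree up to $o(h^2)$, we conclude that $U_1(q)-U_0(q)=o(h^{2-n})$. Hence $m_1(\Omega)=m_0(\Omega)$.

By \eqref{e:bounds} and \eqref{e:nocancel}, $\int_Y\theta\,d\nu\ge\nu(Y)$, so $\theta=1$ on $Y$. For any $\eta>0$, \eqref{e:small} allows us to take a $\theta$ which equals $1$ exactly where $|\langle W\rangle|\le\eta$. Therefore $\langle W\rangle=0$ on $Y$. Averaging over $Y$ shows that the X-ray transform of $\overline W$ vanishes on lines at distance $b_0$ from the origin. This holds for every $b_0\in(0,\rho)$, and trivially for $b_0\ge\rho$. The injectivity of the X-ray transform gives \eqref{e:goal}, and Theorem \ref{t:approx} is proved.

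\section{Proof of Theorem \ref{t:exact}}

Add a constant so that $V,V_0\ge1$, and put $g=h^{-2}$. The operators $-\Delta+gV$, $g>0$, form a selfadjoint holomorphic family of type (B) with compact resolvent. Their eigenvalues are therefore given by real analytic functions of $g\in(0,\infty)$ \cite[VII, Theorem 3.9 and Remark 4.22]{kato}, and the same holds for $V_0$. Two such functions are either identical or agree on a countable set. Comparing the spectra at a value of $g$ in the given range which avoids all these countable sets, we see that the two families consist of the same functions, with multiplicity. So the spectra agree for all $g>0$.

In particular \S\ref{s:exterior} applies. After a translation, $W=V-V_0$ is compactly supported in an open ball $B$ centered at $0$, and we must prove \eqref{e:goal}. Put $H_\sigma=-\Delta+g(V_0+\sigma W)$. On spherical harmonics of degree $\ell$, the operator $H_0$ is unitarily equivalent to
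\[
H^{(\ell)}=-\D_r^2+\mu_\ell r^{-2}+gR(r),\qquad \mu_\ell=(\ell+n/2-1)^2-1/4,
\]
on $L^2(0,\infty)$. We will let $g\to0$ at a fixed positive energy.

\subsection{Choice of the energy}
Fix a compact interval $\mathcal I\subset(0,\infty)$ of positive length, and $\chi\in C_0^\infty(\R;[0,1])$ equal to $1$ near $\mathcal I$. We claim that for each $g\in(0,1]$ there is $\lambda_g\in\mathcal I$, outside the spectrum of $H_0$, such that
\begin{equation}\label{e:resolvent}
\|1_B(H_0-\lambda_g)^{-1}1_B\|\le C,\qquad \|\langle r\rangle^{-3/4}(H^{(\ell)}-\lambda_g)^{-1}\langle r\rangle^{-3/4}\|\le C_\ell\ \textrm{ for all }\ell,
\end{equation}
with constants independent of $g$.

Let $(H,Q)$ be either $(H_0,1_B)$ or $(H^{(\ell)},\langle r\rangle^{-3/4})$. We have $\chi(H)\le Ce^{-H}$. The kernel of $e^{-H}$ is dominated by the one for $g=0$, which is bounded on the diagonal. Since the function $Q$ is square integrable, $\Tr Q\chi(H)Q\le C$. In terms of eigenvalues $t_j$ and normalized eigenfunctions $e_j$ of $H$,
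\[
Q\chi(H)(H-\lambda)^{-1}Q=\sum_j\frac{v_j}{t_j-\lambda},\qquad v_j=\chi(t_j)\,Qe_j\otimes Qe_j,
\]
and the Hilbert--Schmidt norms satisfy $\sum\|v_j\|\le C$. The weak type $(1,1)$ inequality for the Hilbert transform holds for measures with values in a Hilbert space \cite[II, \S5]{stein}. It says that the norm of this sum exceeds $L$ only on a set of $\lambda$ of measure at most $CL^{-1}\sum\|v_j\|$. The remaining part $Q(1-\chi(H))(H-\lambda)^{-1}Q$ is uniformly bounded for $\lambda\in\mathcal I$. Choosing $L$ for each pair $(H,Q)$ so that the exceptional sets have total measure less than $|\mathcal I|$, we obtain \eqref{e:resolvent}.

Now take a sequence $g\to0$ along which $\lambda_g\to\kappa^2\in\mathcal I$, with $\kappa>0$.

\subsection{The limit of the resolvent}
Let $s_\ell$ and $c_\ell$ be the products of $\sqrt{\pi\kappa r/2}$ with the Bessel functions $J_{\ell+n/2-1}(\kappa r)$ and $-Y_{\ell+n/2-1}(\kappa r)$. As $r\to\infty$,
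\begin{equation}\label{e:bessel}
s_\ell=\sin(\vartheta-\ell\pi/2)+o(1),\quad c_\ell=\cos(\vartheta-\ell\pi/2)+o(1),\quad \vartheta=\kappa r-(n-3)\pi/4,
\end{equation}
and these formulas may be differentiated.

The kernel of $(H^{(\ell)}-\lambda_g)^{-1}$ is $\phi_\ell(\min(r,r'))\psi_\ell(\max(r,r'))$. Here $\phi_\ell$ is the real solution regular at $0$, normalized so that $\phi_\ell\to s_\ell$ locally uniformly as $g\to0$, and $\psi_\ell$ is the decaying solution with $\phi_\ell'\psi_\ell-\phi_\ell\psi_\ell'=1$. Applying the resolvent to $1_{[0,1]}\phi_\ell$ and using \eqref{e:resolvent} gives
\begin{equation}\label{e:weighted}
\int_1^\infty\psi_\ell(r)^2r^{-3/2}dr\le C_\ell.
\end{equation}
Passing to a diagonal subsequence, we may assume that $\psi_\ell\to\kappa^{-1}(c_\ell+a_\ell s_\ell)$ in $C^1_{\rm loc}(0,\infty)$ for every $\ell$, with $a_\ell\in\R$.

By the differential equations and \eqref{e:weighted}, for $r\ge1$,
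\[
|\psi_\ell'\psi_m-\psi_\ell\psi_m'|(r)=|\mu_\ell-\mu_m|\Big|\int_r^\infty\psi_\ell\psi_m\frac{dt}{t^2}\Big|\le C_{\ell,m}r^{-1/2}.
\]
Let $g\to0$ and then $r\to\infty$. By \eqref{e:bessel}, the functions $\cos(\vartheta-\ell\pi/2)+a_\ell\sin(\vartheta-\ell\pi/2)$ are all proportional. This means that $a_\ell=a_0$ for even $\ell$, that $a_\ell=a_1$ for odd $\ell$, and that $a_0a_1=-1$. In particular $a_0\ne a_1$.

Let $G(x-y)$ be the kernel of the outgoing free resolvent $(-\Delta-\kappa^2-i0)^{-1}$. In degree $\ell$ it is $\kappa^{-1}s_\ell(\min(r,r'))(c_\ell+is_\ell)(\max(r,r'))$. Its imaginary part is
\[
\Pi(x-y)=C_\kappa\int_{S^{n-1}}e^{i\kappa\omega\cdot(x-y)}d\omega,\qquad C_\kappa>0.
\]
Multiplying the component of degree $\ell$ by $(-1)^\ell$ amounts to replacing $y$ by $-y$. Using the first bound in \eqref{e:resolvent}, we conclude that $1_B(H_0-\lambda_g)^{-1}1_B$ converges weakly to the operator with kernel
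\begin{equation}\label{e:limit}
\operatorname{Re}G(x-y)+\frac{a_0+a_1}2\,\Pi(x-y)+\frac{a_0-a_1}2\,\Pi(x+y).
\end{equation}
The last term, which is not translation invariant, is the one that detects $\overline W$.

\subsection{The trace identity}
By \eqref{e:resolvent} and a Neumann series, for small $g$ the number $\lambda_g$ lies outside the spectrum of every $H_\sigma$, $0\le\sigma\le1$, and
\[
1_B(H_\sigma-\lambda_g)^{-1}1_B=1_B(H_0-\lambda_g)^{-1}1_B+\Oh(g).
\]
Let $K_{\sigma,g}(x,y)$ be the kernel of the finite rank operator $\chi(H_\sigma)(H_\sigma-\lambda_g)^{-1}$. Choose $f\in C^\infty(\R)$, vanishing near $+\infty$, with $f'(t)=\chi(t)/(t-\lambda_g)$ near the union of the spectra of the $H_\sigma$. First order perturbation theory gives $\D_\sigma\Tr f(H_\sigma)=g\Tr(Wf'(H_\sigma))$, as in the formula of Birman and Solomyak \cite{bs}. Since $H_0$ and $H_1$ are isospectral,
\begin{equation}\label{e:zero}
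\int_0^1\int W(x)K_{\sigma,g}(x,x)\,dx\,d\sigma=0.
\end{equation}

As $g\to0$, $H_\sigma\to-\Delta$ in the strong resolvent sense. Hence $(1-\chi(H_\sigma))(H_\sigma-\lambda_g)^{-1}$ converges strongly to a bounded function of $-\Delta$. Together with \eqref{e:limit}, this shows that
\[
K_{\sigma,g}(x,y)\to K(x-y)+\frac{a_0-a_1}2\,\Pi(x+y)
\]
as distributions on $B\times B$, with $K$ independent of $\sigma$.

The kernels $K_{\sigma,g}$ are bounded in a negative Sobolev space on $B\times B$, because the corresponding operators are bounded on $L^2(B)$. They also satisfy the elliptic equation
\[
(H_{\sigma,x}+H_{\sigma,y}-2\lambda_g)K_{\sigma,g}=2\chi(H_\sigma)(x,y).
\]
The right side is uniformly bounded, by Cauchy--Schwarz and the heat kernel bound used above. By interior regularity, the $K_{\sigma,g}$ are bounded in $C^1_{\rm loc}(B\times B)$, uniformly in $\sigma$ and $g$. So the convergence is locally uniform, and \eqref{e:zero} becomes
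\[
K(0)\int W\,dx+\frac{a_0-a_1}2\int W(x)\Pi(2x)\,dx=0.
\]
The first term vanishes by \eqref{e:moments}, and $a_0\ne a_1$. Hence the Fourier transform of $\overline W$ vanishes on the sphere of radius $2\kappa$. As $\mathcal I$ was arbitrary, such $\kappa$ are dense in $(0,\infty)$. This gives \eqref{e:goal}, and Theorem \ref{t:exact} is proved.

\section{Analysis of the deflection angle}\label{s:deflection}

Here we prove \eqref{e:deflection}. The function $u$ decreases to $0$, and \eqref{e:regular} says that
\begin{equation}\label{e:usymbol}
s|u'(s)|+s^2|u''(s)|\le Cu(s)\quad\textrm{for large } s.
\end{equation}
Let $0\le\lambda\le4\rho^2$, so that $\lambda u^2\le1/4$, and put $D(s)=1-s/E-\lambda u(s)^2$. Then $D\ge1/4$ on $[0,E/2]$. By \eqref{e:usymbol}, $D'<0$ on $[E/4,\infty)$ when $E$ is large. So $D$ has a single zero, which is simple; this is the turning point.

Take a smooth $\chi\colon\R\to[0,1]$ equal to $1$ on $(-\infty,1/3]$ and to $0$ on $[1/2,\infty)$. Split \eqref{e:J} as $J=J_1+J_2-J_3$, where $J_1$ is obtained by inserting $\chi(s/E)$, and $J_2$, $J_3$ come from inserting $1-\chi(s/E)$ in the first and second terms. For $m=0,1$, the mean value theorem and an integration by parts give
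\[
|\D_\lambda^mJ_1|\le\frac CE\int_0^Es|u'|u^{2m}ds\le\frac CE\int_0^Eu^{2m+1}ds,\qquad |\D_\lambda^mJ_3|\le Cu(E/3)^{2m+1}.
\]
In $J_2$ put $s=Et$, $v(t)=u(Et)/u(E)$ and $\mu=\lambda u(E)^2$. By \eqref{e:usymbol}, $v$ is bounded in $C^2[1/4,1]$, and $\mu\to0$. The change of variable $t'=t+\mu v(t)^2$ gives
\[
J_2=u(E)\int_0^1(1-t')^{-1/2}L(t',\mu)\,dt',\qquad L=\frac{(1-\chi(t))|v'(t)|}{1+2\mu v(t)v'(t)},
\]
and $L$ and $\D_\mu L$ are bounded. So $|\D_\lambda^mJ_2|\le Cu(E)^{2m+1}$. As $u$ is decreasing, altogether
\begin{equation}\label{e:Jbounds}
|\gamma|\le\frac CE\int_0^Eu\,ds\to0,\qquad |J'|\le\frac{CM(E)}E,\qquad\textrm{where } M(E)=1+\int_0^Eu^3ds.
\end{equation}

The time spent outside the ball satisfies $\sqrt E\tau(b)=\int|u'|u^{-2}D_+^{-1/2}ds$, with $\lambda=b^2$. The same splitting bounds the $\lambda$-derivative of this integral by $C\int|u'|ds+Cu(E)=\Oh(1)$. Since $\sqrt E\tau(0)\ge r(E)-4\rho\to\infty$, the last two statements of \eqref{e:deflection} follow.

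By \eqref{e:Jbounds}, it remains to find a sequence along which $E|\gamma|/M\to\infty$. Suppose there is none. We have
\[
\gamma=-2\sqrt E\,I'(E),\qquad\textrm{where } I(E)=\int_0^E(E-s)^{-1/2}u(s)\,ds,
\]
so that $|I'|\le CE^{-3/2}M$ for large $E$. Because $u\to0$, for each $\eta>0$ we have
\[
M\le C_\eta+\eta\int_0^Eu\,ds\le C_\eta+\eta\sqrt E\,I.
\]
Taking $\eta$ small, Gronwall's inequality gives $I=\Oh(E^{1/10})$. Since $2\sqrt Eu(E)\le I(E)$, it follows that $u=\Oh(s^{-2/5})$. Thus $M$ is bounded, $I'=\Oh(E^{-3/2})$, and $I=\pi c+\Oh(E^{-1/2})$ for some $c\ge0$.

Abel's inversion formula now gives, as $s\to\infty$,
\[
\int_0^su\,ds'=\frac1\pi\int_0^s\frac{I(E)\,dE}{\sqrt{s-E}}=2c\sqrt s+\Oh(1),\qquad u(s)=\frac1\pi\int_0^s\frac{I'(E)\,dE}{\sqrt{s-E}}=\frac c{\sqrt s}+\Oh(1/s).
\]
For the second estimate, split the integral at $s/2$, and on the first half use $(s-E)^{-1/2}=s^{-1/2}+\Oh(Es^{-3/2})$. With $r=1/u(s)$, the second estimate implies $c\sqrt s=c^2r+\Oh(1)$, trivially so if $c=0$. Therefore
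\[
\int_{4\rho}^r\frac{R(t)}{t^2}dt=\int_0^su\,ds'-su(s)=c\sqrt s+\Oh(1)=c^2r+\Oh(1).
\]
This contradicts \eqref{e:twist}, and \eqref{e:deflection} is proved.

\end{document}
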